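\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=30mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cM}{\mathcal{M}}
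\newcommand{\eps}{\varepsilon}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title[Multiple zeta values with a dominant entry]{Multiple zeta values with a dominant entry generate all multiple zeta values over $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each multiple zeta value can be written, with integer coefficients and without increasing the depth, in terms of values $\zeta(k_1,\dots,k_r)$ in which one entry satisfies $k_j>\sum_{i\neq j}\max\{k_i-1,1\}$.
In weight $k$ this gives an explicit set of $O(\gamma^k)$ generators over $\ZZ$, where $\gamma=1.4902\ldots$.
The best previous growth rate was the golden ratio $1.6180\ldots$, due to Hirose, Maesaka, Seki and Watanabe.
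The proof shifts half of each exponent in the defining series by a complex parameter and computes the residues of the resulting function from a difference equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Previous results and an open problem}
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers.
Its \emph{weight} is $\wt(\bk)\coloneqq k_1+\cdots+k_r$ and its \emph{depth} is $\dep(\bk)\coloneqq r$.
If $k_r\geq2$, then $\bk$ is called \emph{admissible}, and it defines the \emph{multiple zeta value}
\[
\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
For the empty index we put $\zeta(\varnothing)\coloneqq1$.
For $k\geq 2$, let $\II_k^{\adm}$ be the set of admissible indices of weight $k$.
This paper is about the $\ZZ$-modules
\[
\Lambda_k\coloneqq\spa_{\ZZ}\{\zeta(\bk)\mid\bk\in\II_k^{\adm}\},\qquad
\Lambda_{k,r}\coloneqq\spa_{\ZZ}\{\zeta(\bk)\mid\bk\in\II_k^{\adm},\ \dep(\bk)\leq r\}.
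\]

Let $\II_k^{\mathrm H}$ be the set of indices of weight $k$ with entries in $\{2,3\}$, and let $d_k\coloneqq\#\II_k^{\mathrm H}$.
This number has the order of magnitude $(1.3247\ldots)^k$, whereas $\#\II_k^{\adm}=2^{k-2}$.
Zagier \cite{Zagier} conjectured that $\Lambda_k$ has rank $d_k$.
Deligne--Goncharov \cite{DG} and Terasoma \cite{Terasoma} showed that the rank is at most $d_k$.
Brown \cite{Brown} proved Hoffman's conjecture \cite{Hoffman} that the values indexed by $\II_k^{\mathrm H}$ span $\Lambda_k\otimes\QQ$.
Hirose recently found a non-motivic proof which also controls the prime $2$; see \cite{Seki} for an exposition.

\begin{theorem}[Hirose \cite{Hirose}]\label{thm:Hirose}
The values $\zeta(\bk)$ with $\bk\in\II_k^{\mathrm H}$ generate $\Lambda_k\otimes\ZZ_{(2)}$ over $\ZZ_{(2)}$.
\end{theorem}

Odd denominators cannot be avoided here, as $\zeta(1,3)=\frac13\zeta(2,2)$ shows.
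Over $\ZZ$, the smallest explicit family of multiple zeta values known to generate $\Lambda_k$ appears to be the following one.
Let $\II_k^{\geq2}$ be the set of indices of weight $k$ having no entry equal to $1$.

\begin{theorem}[{Hirose--Maesaka--Seki--Watanabe \cite[Theorems 1.7 and 1.8]{HMSW}}]\label{thm:HMSW}
For $k\geq2$ and $r\geq1$, the module $\Lambda_{k,r}$ is generated by the values $\zeta(\bk)$ with $\bk\in\II_k^{\geq2}$ and $\dep(\bk)\leq r$.
\end{theorem}

The theorem is stated in \cite{HMSW} for $\Lambda_k$.
The depth bound can be read off from the recursion given there (see Remark~\ref{rem:depth}).
It was recorded by van Ittersum \cite{vanIttersum} for the $q$-analogue due to Hirose--Maesaka--Watanabe \cite{HMW}.

The cardinality of $\II_k^{\geq2}$ is the Fibonacci number $F_{k-1}$, which has the order of magnitude $(1.6180\ldots)^k$.
So there is an exponential gap between what is known over $\ZZ$ and what is known over $\ZZ_{(2)}$.

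\begin{problem}\label{prob}
\begin{enumerate}[font=\normalfont]
\item\label{it:smaller} Find explicit sets of $O(c^k)$ multiple zeta values generating $\Lambda_k$, with $c$ smaller than the golden ratio.
\item\label{it:optimal} Decide whether $c=1.3247\ldots$ is possible.
\end{enumerate}
\end{problem}

If Zagier's conjecture is true, the constant in \eqref{it:optimal} cannot be lowered.
We solve part \eqref{it:smaller}.
Part \eqref{it:optimal} remains open.

\subsection{The first main result}
For a positive integer $l$, put $\kappa(l)\coloneqq\max\{l-1,1\}$.

\begin{definition}\label{def:dominant}
An index $(k_1,\dots,k_r)$ is \emph{dominant} if there is a position $j$ such that
\[
k_j>\sum_{i\neq j}\kappa(k_i)\qquad\text{and}\qquad k_j,k_{j+1},\dots,k_r\geq2.
\]
The set of dominant indices of weight $k$ is denoted by $\II_k^{\dom}$.
\end{definition}

Dominant indices are admissible.
For example, $(1,1,4)$, $(2,5,3)$ and $(1,2,1,6,3)$ are dominant, while $(2,2,2)$ and $(3,4,3)$ are not.
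Let $\gamma=1.4902\ldots$ be the real number greater than $1$ with $(\gamma^2-1)^2=\gamma$.

\begin{theorem}\label{thm:main1}
For $k\geq2$ and $r\geq1$, we have
\[
\Lambda_{k,r}=\spa_{\ZZ}\{\zeta(\bk)\mid\bk\in\II_k^{\dom},\ \dep(\bk)\leq r\}.
\]
In particular, the values indexed by $\II_k^{\dom}$ generate $\Lambda_k$ over $\ZZ$.
Their number satisfies
\[
\#\II_k^{\dom}<5\gamma^k.
\]
\end{theorem}

The proof gives an algorithm for the coefficients that involves no division.
The three results compare as follows.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
& Theorem~\ref{thm:HMSW} & Theorem~\ref{thm:main1} & Theorem~\ref{thm:Hirose}\\ \hline
Coefficients & $\ZZ$ & $\ZZ$ & $\ZZ_{(2)}$\\ \hline
Indices & no entry $1$ & dominant & entries $2$ and $3$\\ \hline
Growth rate & $1.6180\ldots$ & $1.4902\ldots$ & $1.3247\ldots$\\ \hline
\end{tabular}
\medskip
\end{center}

\begin{remark}
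Dominant indices may contain ones, and in small weights they outnumber the elements of $\II_k^{\geq2}$.
Since Theorems~\ref{thm:HMSW} and~\ref{thm:main1} both respect the depth, one may use the smaller of the two families separately in each depth.

There is also a gain in every fixed depth $r\geq3$.
A dominant index of weight $k$ and depth $r$ satisfies $\sum_{i\neq j}(k_i-1)\leq(k-r)/2$.
Hence there are at most $r\binom{\lfloor(k+r)/2\rfloor-1}{r-1}$ of them, against $\binom{k-r-1}{r-1}$ indices without ones.
The ratio of these two numbers tends to $r/2^{r-1}$ as $k\to\infty$.
\end{remark}

Yamamoto's interpolated value \cite{Yamamoto} is the polynomial $\zeta^{\tau}(\bk)\coloneqq\sum_{\bl}\tau^{\dep(\bk)-\dep(\bl)}\zeta(\bl)$, where $\bl$ runs over the indices obtained from $\bk$ by turning some commas into plus signs.
At $\tau=1$ it is the multiple zeta-star value $\zeta^\star(\bk)$.
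The difference $\zeta^\tau(\bk)-\zeta(\bk)$ involves only smaller depths, so Theorem~\ref{thm:main1} and induction on the depth give the following.

\begin{corollary}
For $k\geq2$, we have
\[
\spa_{\ZZ[\tau]}\{\zeta^\tau(\bk)\mid\bk\in\II_k^{\adm}\}=\spa_{\ZZ[\tau]}\{\zeta^\tau(\bk)\mid\bk\in\II_k^{\dom}\}.
\]
The same equality holds over $\ZZ$ for multiple zeta-star values.
\end{corollary}

\subsection{The second main result}
If products are allowed, the dominant entry can be placed at the end of an index.
The next theorem is the source of Theorem~\ref{thm:main1}, and its proof uses none of the results quoted above.

\begin{theorem}\label{thm:main2}
Let $\bk\in\II_k^{\geq2}$ have depth $r$.
Then $\zeta(\bk)$ is a $\ZZ$-linear combination of products
\[
\zeta(l_1,\dots,l_s)\,\zeta(h_1,\dots,h_u)\qquad(s\geq1,\ u\geq0)
\]
of total weight $k$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
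\item\label{it:i} We have $s+u\leq r$, and $l_s,h_1,\dots,h_u\geq2$.
\item\label{it:ii} If $s+u=r$, then $l_s>\sum_{i=1}^{s-1}\kappa(l_i)+\sum_{i=1}^u\kappa(h_i)$.
\end{enumerate}
\end{theorem}

The combination is written out in \eqref{eq:explicit}.

\begin{example}\label{ex:intro}
For $\bk=(2,2,2)$ and $\bk=(2,2,2,2)$, the proof gives
\begin{align*}
\zeta(2,2,2)&=\zeta(1,1,4)-\zeta(4)\zeta(2)-2\zeta(1,5)+2\zeta(6),\\
\zeta(2,2,2,2)&=-\zeta(1,1,1,5)+\zeta(1,5)\zeta(2)+3\zeta(1,1,6)-3\zeta(6)\zeta(2)-5\zeta(1,7)+5\zeta(8).
\end{align*}
\end{example}

Theorems~\ref{thm:HMSW} and~\ref{thm:main2}, with induction on the weight and then on the depth, yield generators for the ring of multiple zeta values.

\begin{corollary}
The ring $\ZZ+\sum_{k\geq2}\Lambda_k$ is generated by the multiple zeta values $\zeta(k_1,\dots,k_r)$ with $k_r>\kappa(k_1)+\cdots+\kappa(k_{r-1})$.
\end{corollary}

\begin{remark}
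Several ingredients of the proof have precedents.
From \cite{HMSW} we take the idea of getting integral expansions from a difference equation whose coefficients are integer multiples of negative powers of the parameter.
The parameter there is the truncation point of a finite sum, and here it is a complex shift.
The confluence relations of Hirose--Sato \cite{HS} rest on a differential equation in a similar way.
For sums in which all variables are shifted, the difference equation is well known; see \cite{Bouillot}.
The exchange of two factors in Section~\ref{sec:difference} is a formal version of the refactorization behind Borodin's isomonodromy transformations \cite{Borodin}.
Summing residues to obtain relations is the method of Flajolet--Salvy \cite{FS}, which Li--Xu \cite{LX} applied to multiple Hurwitz zeta functions.
Finally, the halved index $(\lceil k_1/2\rceil,\dots,\lceil k_r/2\rceil)$ also occurs in the proof of Theorem~\ref{thm:Hirose}, where it enters through a congruence modulo $2$.
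\end{remark}

\subsection{Organization}
Section~\ref{sec:outline} introduces the half-shifted sums, outlines the proof of Theorem~\ref{thm:main2}, and deduces Theorem~\ref{thm:main1} from it.
Section~\ref{sec:basic} expands the half-shifted sums in a family of functions $P_w$.
Section~\ref{sec:difference} proves a difference equation for this family.
Section~\ref{sec:residue} computes the residues and proves Theorem~\ref{thm:main2}.

\section{An outline of the proof and half-shifted sums}\label{sec:outline}

\begin{definition}
For $\bk=(k_1,\dots,k_r)\in\II_k^{\geq2}$ and $t\in\CC\setminus\ZZ_{<0}$, the \emph{half-shifted sum} is
\[
H_{\bk}(t)\coloneqq\sum_{0<n_1<\cdots<n_r}\ \prod_{i=1}^r\frac{1}{n_i^{\lfloor k_i/2\rfloor}(n_i+t)^{\lceil k_i/2\rceil}}.
\]
\end{definition}

The series converges absolutely and locally uniformly.
Thus $H_{\bk}$ is holomorphic on $\CC\setminus\ZZ_{<0}$, and $H_{\bk}(0)=\zeta(\bk)$.

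\begin{lemma}\label{lem:residue}
We have
\[
\zeta(\bk)=-\sum_{N=1}^{\infty}\Res_{t=-N}\frac{H_{\bk}(t)}{t}.
\]
\end{lemma}

\begin{proof}
Let $M\geq2$ be an integer and let $|t|=M+\frac12$.
Then $|n+t|\geq|n-M-\frac12|\geq\frac12$ for all $n\geq1$.
All exponents in the definition of $H_{\bk}$ are positive, so
\[
|H_{\bk}(t)|\leq2^k\Biggl(\sum_{n=1}^\infty\frac{1}{n\,|n-M-\frac12|}\Biggr)^r=O\biggl(\Bigl(\frac{\log M}{M}\Bigr)^r\biggr).
\]
Hence the integral of $H_{\bk}(t)/t$ over this circle tends to $0$ as $M\to\infty$.
The residue theorem gives the claim.
\end{proof}

The residues are computed as follows.
Partial fractions express $H_{\bk}(t)$ through functions $P_w(t)$, each multiplied by a large negative power of $t$ (Proposition~\ref{prop:expansion}).
A difference equation (Theorem~\ref{thm:difference}) expresses the Laurent coefficients of $P_w$ at $t=-N$ through multiple zeta values and nested sums over integers less than $N$.
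When we sum over $N$, the power of $t$ becomes the large last entry $l_s$ in Theorem~\ref{thm:main2}.
The nested sums may contain exponents equal to $1$.
Lemma~\ref{lem:monotone} bounds their number, and this bound is the reason why we may take $\kappa(1)=1$ instead of $0$.

We now show that the first main result follows from the second.

\begin{proof}[Proof of Theorem~\ref{thm:main1} from Theorem~\ref{thm:main2}]
We argue by induction on $r$, starting from $\Lambda_{k,0}=0$.
By Theorem~\ref{thm:HMSW}, it suffices to treat $\zeta(\bk)$ with $\bk\in\II_k^{\geq2}$ of depth $r$.
So it suffices to treat a product $\zeta(\bl)\zeta(\bh)$ as in Theorem~\ref{thm:main2}.

Multiplying the two series, we see that $\zeta(\bl)\zeta(\bh)$ is the sum of the multiple zeta values indexed by the shuffles of the sequences $\bl$ and $\bh$, plus an element of $\Lambda_{k,s+u-1}$.
If $s+u<r$, the whole product lies in $\Lambda_{k,r-1}$.
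If $s+u=r$, then every shuffle is dominant.
Indeed, its entry $l_s$ satisfies the required inequality by \ref{it:ii}, and all later entries come from $\bh$ and are therefore at least $2$.
This completes the induction.

It remains to count.
If $\bk\in\II_k^{\dom}$ and $j$ is as in Definition~\ref{def:dominant}, then
\[
k=e+\sum_{i\neq j}\bigl(k_i+\kappa(k_i)\bigr),\qquad\text{where}\quad e\coloneqq k_j-\sum_{i\neq j}\kappa(k_i)\geq1.
\]
Put $L(x)\coloneqq\sum_{l\geq2}x^{l+\kappa(l)}=x^3/(1-x^2)$.
An entry $1$ contributes $x^2$, and it can occur only before position $j$.
Therefore $\#\II_k^{\dom}$ is at most the coefficient of $x^k$ in $U(x)V(x)$, where
\[
U(x)\coloneqq\frac{1}{1-x^2-L(x)},\qquad V(x)\coloneqq\frac{x}{(1-x)(1-L(x))}.
\]
The definition of $\gamma$ says that $\gamma^{-2}+L(\gamma^{-1})=1$.
From $U=1+(x^2+L)U$ it follows by induction on $n$ that the coefficient of $x^n$ in $U$ is at most $\gamma^n$.
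Since $V$ has non-negative coefficients, we get
\[
\#\II_k^{\dom}\leq\gamma^kV(\gamma^{-1})=\frac{\gamma^2}{\gamma-1}\,\gamma^k<5\gamma^k.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:depth}
We check the depth bound in Theorem~\ref{thm:HMSW}, using the notation of \cite[Section~1.2]{HMSW} in this remark only.
There an admissible index is encoded by a tuple $\bc=(c_1,\dots,c_{2s})$, and its depth is $r(\bc)\coloneqq c_1+c_3+\cdots+c_{2s-1}$.
Its expansion is a polynomial $\mathfrak D(\bc)\in\ZZ\langle x,y\rangle$, in which the depth of a word is its degree in $y$.
This polynomial is defined by three sums over pairs $(A,B)$.
With $\bc'=\bc_{(-A)}-\boldsymbol\delta_B$, the terms of the first sum have the form $\pm\mathfrak D(\bc')x^m$, and those of the other two have the form $\pm\mathfrak D(\bc')yx^{m-1}$.

We always have $r(\bc')\leq r(\bc)$.
Equality holds only if $A=\varnothing$ and $B$ consists of even positions.
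Such pairs contribute to the second and third sums with opposite signs, so these contributions cancel.
By induction on the weight, $\mathfrak D(\bc)$ has degree at most $r(\bc)$ in $y$.
\end{remark}

\section{\texorpdfstring{Basic properties of the functions $P_w$}{Basic properties of the functions P}}\label{sec:basic}

\subsection{Definition}
Consider the alphabet
\[
\sX\coloneqq\{A_1,A_2,A_3,\dots\}\cup\{B_2,B_3,\dots\},
\]
and put $B_1\coloneqq-A_1$.
Note that $B_1$ is not a letter.
For a word $w$ in $\sX$, let $\wt(w)$ be the sum of its subscripts, let $\dep(w)$ be its length, and let $\alpha(w)$ be the number of its letters that belong to $\{A_1,A_2,\dots\}$.
There are finitely many words of each weight.
For a non-commutative formal series $f$ in $\sX$, we write $\langle f,w\rangle$ for the coefficient of $w$.
We say that $w$ \emph{occurs} in $f$ if this coefficient is non-zero.

Put
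\[
A(z)\coloneqq1+\sum_{i\geq1}\frac{A_i}{z^i},\qquad B(z)\coloneqq1+\sum_{j\geq1}\frac{B_j}{z^j},
\]
and let $\varphi_w(z;t)\coloneqq\langle B(z+t)A(z),w\rangle$ for a non-empty word $w$.
For single letters,
\[
\varphi_{A_1}=\frac1z-\frac1{z+t},\qquad\varphi_{A_p}=\frac1{z^p},\qquad\varphi_{B_p}=\frac1{(z+t)^p}\qquad(p\geq2).
\]
If $\dep(w)=2$, then $\varphi_w$ is either $0$ or $\pm z^{-i}(z+t)^{-j}$ with $i,j\geq1$ and $i+j=\wt(w)$.
If $\dep(w)\geq3$, then $\varphi_w=0$.
In all cases $\varphi_w(n;t)=O(n^{-2})$, locally uniformly in $t\in\CC\setminus\ZZ_{<0}$.

\begin{definition}
For $t\in\CC\setminus\ZZ_{<0}$, let
\[
P(t)\coloneqq\lim_{M\to\infty}\prod_{n=1}^MB(n+t)A(n)\in\CC\langle\!\langle\sX\rangle\!\rangle,\qquad P_w(t)\coloneqq\langle P(t),w\rangle.
\]
Here $n$ increases from left to right, and the limit is taken coefficientwise.
\end{definition}

For the empty word we have $P_w=1$.
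For a non-empty word,
\begin{equation}\label{eq:Pw}
P_w(t)=\sum_{w=w_1\cdots w_s}\ \sum_{0<n_1<\cdots<n_s}\varphi_{w_1}(n_1;t)\cdots\varphi_{w_s}(n_s;t),
\end{equation}
where the outer sum is over all factorizations into non-empty words.
These series converge absolutely and locally uniformly.
So the limit exists, and $P_w$ is holomorphic on $\CC\setminus\ZZ_{<0}$.

\subsection{Taylor coefficients}
Write $P_w(t)=\sum_{e\geq0}p_{w,e}t^e$ for $|t|<1$.

\begin{lemma}\label{lem:Taylor}
The number $p_{w,e}$ is a $\ZZ$-linear combination of values $\zeta(\bh)$, where $\bh$ is a possibly empty index without ones such that $\wt(\bh)=\wt(w)+e$ and $\dep(\bh)\leq\dep(w)$.
\end{lemma}

\begin{proof}
For a non-empty word $v$, the coefficient of $t^e$ in $\varphi_v(n;t)$ is an integer multiple of $n^{-\wt(v)-e}$, and the integer does not depend on $n$.
We have $\wt(v)+e\geq2$ unless $v=A_1$ and $e=0$, and in that case the coefficient is $0$.
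Now expand \eqref{eq:Pw} term by term, which is allowed by locally uniform convergence.
\end{proof}

\subsection{Expansion of the half-shifted sums}
For $i,j\geq1$, we have the partial fraction decomposition
\begin{equation}\label{eq:PF}
\frac{1}{z^i(z+t)^j}=\sum_{p=1}^{i}\binom{-j}{i-p}\frac{t^{p-i-j}}{z^p}+\sum_{p=1}^{j}\binom{-i}{j-p}\frac{(-t)^{p-i-j}}{(z+t)^p}.
\end{equation}
The left-hand side is $O(z^{-2})$ at infinity, so the coefficients of $1/z$ and $1/(z+t)$ are opposite.
Hence
\begin{equation}\label{eq:PF2}
\frac{1}{z^i(z+t)^j}\in\sum_{X\in\{A_1,\dots,A_i,B_2,\dots,B_j\}}\ZZ\,t^{\wt(X)-i-j}\varphi_X(z;t).
\end{equation}

\begin{proposition}\label{prop:expansion}
Let $\bk\in\II_k^{\geq2}$ have depth $r$.
There are integers $c_w$ such that
\[
H_{\bk}(t)=\sum_wc_w\,t^{\wt(w)-k}P_w(t)\qquad(t\in\CC\setminus\ZZ_{\leq0}),
\]
where the sum is over words with $\wt(w)<k$ and $\dep(w)\leq r$.
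Moreover, if $c_w\neq0$ and $\dep(w)=r$, then
\begin{equation}\label{eq:half}
2\wt(w)+\alpha(w)\leq k+r.
\end{equation}
\end{proposition}

\begin{proof}
For a word $w=X_1\cdots X_s$ with letters $X_i$, put
\[
S_w(t)\coloneqq\sum_{0<n_1<\cdots<n_s}\varphi_{X_1}(n_1;t)\cdots\varphi_{X_s}(n_s;t).
\]
Apply \eqref{eq:PF2} to each of the $r$ factors in the definition of $H_{\bk}$.
This writes $H_{\bk}(t)$ as a $\ZZ$-linear combination of functions $t^{\wt(w)-k}S_w(t)$ with $w=X_1\cdots X_r$.
Here $X_i$ is either $A_p$ with $p\leq\lfloor k_i/2\rfloor$ or $B_p$ with $p\leq\lceil k_i/2\rceil$.
In both cases $\wt(X_i)<k_i$ and $2\wt(X_i)+\alpha(X_i)\leq k_i+1$.
So these words satisfy $\wt(w)<k$ and \eqref{eq:half}.

Next apply \eqref{eq:PF2} to the factors in \eqref{eq:Pw} that belong to words of depth $2$.
It shows that $P_w-S_w$ is a $\ZZ$-linear combination of functions $t^{\wt(v)-\wt(w)}S_v$ with $\dep(v)<\dep(w)$ and $\wt(v)<\wt(w)$.
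By induction on the depth, $S_w-P_w$ is a $\ZZ$-linear combination of functions $t^{\wt(v)-\wt(w)}P_v$ with the same conditions on $v$.
Substituting this into the first expansion proves the proposition.
\end{proof}

\section{Difference calculation}\label{sec:difference}

We first move a factor $A$ past a factor $B$.
In the next lemma, $z$ and $t$ are commuting indeterminates.

\begin{lemma}\label{lem:exchange}
There are series $\widetilde A_p,\widetilde B_p\in\ZZ[t^{-1}]\langle\!\langle\sX\rangle\!\rangle$ for $p\geq1$, with $\widetilde B_1=-\widetilde A_1$, such that
\begin{equation}\label{eq:exchange}
A(z)B(z+t)=\Biggl(1+\sum_{p\geq1}\frac{\widetilde B_p}{(z+t)^p}\Biggr)\Biggl(1+\sum_{p\geq1}\frac{\widetilde A_p}{z^p}\Biggr)
\end{equation}
and such that the following hold for each letter $X\in\sX$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} We have $\widetilde X=X+\sum_wc_{X,w}\,t^{\wt(X)-\wt(w)}w$ with integers $c_{X,w}$, where the sum is over words with $\dep(w)\geq2$ and $\wt(w)>\wt(X)$.
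\item\label{it:b} Every word of depth $2$ occurring in $\widetilde X$ equals $\pm A_iB_j$ or $\pm B_jA_i$ for some $i,j\geq1$, where $i\geq p$ in the case $X=A_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM_0$ and $\cM_1$ be the $\ZZ[t^{-1}]$-modules spanned by $z^{-p}$ $(p\geq1)$ and by $(z+t)^{-p}$ $(p\geq1)$, respectively.
Their sum is direct, and it contains $\cM_0\cM_1$ by \eqref{eq:PF}.
Put $a_1\coloneqq A(z)-1$ and $b_1\coloneqq B(z+t)-1$.
For $s\geq2$, define series $a_s$ and $b_s$, with coefficients in $\cM_0$ and $\cM_1$ respectively, by
\begin{equation}\label{eq:recursion}
a_2+b_2=a_1b_1-b_1a_1,\qquad a_s+b_s=-\sum_{i=1}^{s-1}b_ia_{s-i}\quad(s\geq3).
\end{equation}
Only words of depth $s$ occur in $a_s$ and $b_s$.
Comparing the parts of each depth, we obtain
\[
(1+a_1)(1+b_1)=\Bigl(1+\sum_{s\geq1}b_s\Bigr)\Bigl(1+\sum_{s\geq1}a_s\Bigr).
\]
This is \eqref{eq:exchange} if we define $\widetilde A_p$ and $\widetilde B_p$ by $\sum_sa_s=\sum_p\widetilde A_pz^{-p}$ and $\sum_sb_s=\sum_p\widetilde B_p(z+t)^{-p}$.

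We claim that $\langle a_s,w\rangle$ and $\langle b_s,w\rangle$ are $\ZZ$-linear combinations of $t^{p-\wt(w)}z^{-p}$ and of $t^{p-\wt(w)}(z+t)^{-p}$, respectively, where $1\leq p\leq\wt(w)$, and where $p<\wt(w)$ if $s\geq2$.
This is clear for $s=1$.
Let $s\geq2$.
By induction, the coefficient of $w$ on the right-hand side of \eqref{eq:recursion} is a $\ZZ$-linear combination of
\[
\frac{t^{i+j-\wt(w)}}{z^i(z+t)^j}\qquad(i,j\geq1,\ i+j\leq\wt(w)).
\]
So the claim follows from \eqref{eq:PF}, and this proves \ref{it:a}.

Each of these functions has opposite residues at $z=0$ and $z=-t$.
Together with $B_1=-A_1$, this gives $\widetilde B_1=-\widetilde A_1$.
Finally, \ref{it:b} follows from \eqref{eq:PF} and
\[
a_2+b_2=\sum_{i,j\geq1}\frac{A_iB_j-B_jA_i}{z^i(z+t)^j}.\qedhere
\]
\end{proof}

For a word $v=X_1\cdots X_s$, put $\theta(v)\coloneqq\widetilde X_1\cdots\widetilde X_s$, with $\theta(1)\coloneqq1$.
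By Lemma~\ref{lem:exchange}\,\ref{it:a} and the definition of $B(t)$, we can write
\begin{equation}\label{eq:T}
B(t)\,\theta(v)=v+\sum_{m\geq1}\frac{T_m(v)}{t^m},
\end{equation}
where $T_m(v)\in\ZZ\langle\sX\rangle$ is homogeneous of weight $\wt(v)+m$.
The maps $\theta$ and $T_m$ never lower the weight, so they extend to formal series term by term.
The extension of $\theta$ is a ring homomorphism.

\begin{lemma}\label{lem:monotone}
Suppose that a word $w$ occurs in $T_m(v)$ for a word $v$.
Then $\dep(w)\geq\dep(v)+1$.
If equality holds, then $\alpha(w)\geq\alpha(v)$, and $\alpha(w)\geq\alpha(v)+1$ when $m=1$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:exchange}\,\ref{it:a}.
A word $w$ of depth $\dep(v)+1$ can arise in \eqref{eq:T} in two ways.

First, it can come from the term $B_mv$.
Then $\alpha(w)=\alpha(v)$ for $m\geq2$.
For $m=1$ we have $\alpha(w)=\alpha(v)+1$, because $B_1=-A_1$.

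Second, it can come from replacing one letter $X$ of $v$ by a word $w'$ of depth $2$ and weight $\wt(X)+m$ that occurs in $\widetilde X$.
By Lemma~\ref{lem:exchange}\,\ref{it:b}, the word $w'$ is $\pm A_iB_j$ or $\pm B_jA_i$, so $\alpha(w')\geq1\geq\alpha(X)$.
If $X=B_p$ with $p\geq2$, then $\alpha(X)=0$, and $\alpha$ increases.
If $X=A_p$ and $m=1$, then $i\geq p$ and $i+j=p+1$ force $j=1$.
In this case $\alpha(w')=2$, and $\alpha$ increases again.
\end{proof}

\begin{theorem}[Difference equation]\label{thm:difference}
For $t\in\CC\setminus\ZZ_{\leq0}$, we have
\[
P(t-1)=P(t)+\sum_{m\geq1}\frac{T_m(P(t))}{t^m}.
\]
\end{theorem}

\begin{proof}
Specialize the indeterminate in $\theta$ to the given number $t$.
Then \eqref{eq:exchange} says that $A(n)B(n+t)=\theta\bigl(B(n+t)A(n)\bigr)$ for all $n\geq1$.
Here we have used $\widetilde B_1=-\widetilde A_1$.
Regrouping the factors, we get
\begin{align*}
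\prod_{n=1}^{M+1}B(n+t-1)A(n)&=B(t)\Biggl(\prod_{n=1}^MA(n)B(n+t)\Biggr)A(M+1)\\
&=B(t)\,\theta\Biggl(\prod_{n=1}^MB(n+t)A(n)\Biggr)A(M+1).
\end{align*}
Each coefficient of $\theta(f)$ is a fixed finite linear combination of coefficients of $f$.
So $\theta$ commutes with coefficientwise limits.
Since $A(M+1)\to1$ as $M\to\infty$, we obtain $P(t-1)=B(t)\theta(P(t))$.
Now apply \eqref{eq:T}.
\end{proof}

For instance, the coefficient of $A_1B_2$ gives
\[
P_{A_1B_2}(t-1)=P_{A_1B_2}(t)-\frac{2}{t}P_{B_2}(t)+\frac{1}{t^2}P_{A_1}(t).
\]

For a non-empty index $\bmm=(m_1,\dots,m_s)$, put $T_{\bmm}\coloneqq T_{m_s}\circ\cdots\circ T_{m_1}$.

\begin{corollary}\label{cor:iterate}
For a word $w$, a positive integer $N$ and $0<|\eps|<1$, we have
\[
P_w(\eps-N)=P_w(\eps)+\sum_{v,\,\bmm}\langle T_{\bmm}(v),w\rangle\,P_v(\eps)\sum_{0\leq n_1<\cdots<n_s<N}\ \prod_{i=1}^s\frac{1}{(\eps-n_i)^{m_i}}.
\]
The outer sum is over the finitely many words $v$ and non-empty indices $\bmm=(m_1,\dots,m_s)$ with $\wt(v)+\wt(\bmm)=\wt(w)$.
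\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:difference} with $t=\eps,\eps-1,\dots,\eps-N+1$ in turn, and take the coefficient of $w$.
\end{proof}

\section{Residue calculation}\label{sec:residue}

Fix $\bk\in\II_k^{\geq2}$ of depth $r$, and let $c_w$ be the integers of Proposition~\ref{prop:expansion}.
For a word $w$ with $\wt(w)<k$, put
\[
q_w\coloneqq k+1-\wt(w)\geq2.
\]

\subsection{An explicit formula}

\begin{proposition}\label{prop:explicit}
We have
\begin{equation}\label{eq:explicit}
\begin{split}
\zeta(\bk)&=\sum_w\sum_{v,\,\bmm}(-1)^{1+q_w+m_2+\cdots+m_s}\,c_w\,\langle T_{\bmm}(v),w\rangle\\
&\qquad\times\sum_{\substack{e_0,\dots,e_s\geq0\\ e_0+\cdots+e_s=m_1-1}}\binom{q_w+e_1-1}{e_1}\Biggl(\prod_{i=2}^s\binom{m_i+e_i-1}{e_i}\Biggr)\\
&\qquad\qquad\times\zeta(m_2+e_2,\dots,m_s+e_s,q_w+e_1)\,p_{v,e_0},
\end{split}
\end{equation}
where $w$ is as in Proposition~\ref{prop:expansion} and $v$, $\bmm$ are as in Corollary~\ref{cor:iterate}.
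All the sums are finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:residue} and Proposition~\ref{prop:expansion},
\[
\zeta(\bk)=-\sum_{N=1}^\infty\sum_wc_w\Res_{\eps=0}\frac{P_w(\eps-N)}{(\eps-N)^{q_w}}.
\]
Insert Corollary~\ref{cor:iterate}.
All the functions $P_v(\eps)$ are holomorphic at $\eps=0$, so only the terms with $n_1=0$ can have a pole.
For given $w$, $v$ and $\bmm$, the residue is therefore $\langle T_{\bmm}(v),w\rangle$ times the coefficient of $\eps^{m_1-1}$ in
\[
\frac{P_v(\eps)}{(\eps-N)^{q_w}}\sum_{0<n_2<\cdots<n_s<N}\ \prod_{i=2}^s\frac{1}{(\eps-n_i)^{m_i}},
\]
where the last sum is $1$ if $s=1$.
Expand by
\[
\frac{1}{(\eps-n)^m}=(-1)^m\sum_{e\geq0}\binom{m+e-1}{e}\frac{\eps^e}{n^{m+e}}
\]
and sum over $N$.
Each of the finitely many resulting series converges because $q_w\geq2$, and we obtain \eqref{eq:explicit}.
\end{proof}

\begin{example}
Let $\bk=(2,2,2)$ and write $Y=A_1$.
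We have $P_{Y^2}=S_{Y^2}-t^{-1}S_Y$ and $P_{Y^3}=S_{Y^3}-2t^{-1}S_{Y^2}$, so
\[
H_{\bk}=t^{-3}S_{Y^3}=t^{-3}P_{Y^3}+2t^{-4}P_{Y^2}+2t^{-5}P_Y.
\]
If all other letters are set to $0$, the difference equation becomes $P(t-1)=(1-Y/t)P(t)$, and $P(0)=\prod_{n\geq1}(1-Y^2/n^2)$.
So $P$ has a simple pole at $t=-N$ with residue
\[
-Y\prod_{0<n<N}\Bigl(1+\frac Yn\Bigr)\prod_{n\geq1}\Bigl(1-\frac{Y^2}{n^2}\Bigr).
\]
Lemma~\ref{lem:residue} now gives the first identity of Example~\ref{ex:intro}.
\end{example}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main2}}{Proof of the second main result}}
Expand $p_{v,e_0}$ in \eqref{eq:explicit} by Lemma~\ref{lem:Taylor}.
This writes $\zeta(\bk)$ as a $\ZZ$-linear combination of products $\zeta(\bl)\zeta(\bh)$ with
\[
\bl=(l_1,\dots,l_s)=(m_2+e_2,\dots,m_s+e_s,q_w+e_1).
\]
Here $\bh=(h_1,\dots,h_u)$ has no ones, $\wt(\bh)=\wt(v)+e_0$, and $u\leq\dep(v)$.
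We may assume that $c_w\neq0$ and $\langle T_{\bmm}(v),w\rangle\neq0$.
The total weight is
\[
\wt(\bl)+\wt(\bh)=\wt(v)+\wt(\bmm)-1+q_w=\wt(w)-1+q_w=k.
\]

Since $w$ occurs in $T_{\bmm}(v)$, there are words $v=v_0,v_1,\dots,v_s=w$ such that $v_i$ occurs in $T_{m_i}(v_{i-1})$ for each $i$.
By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:depths}
s+u\leq s+\dep(v)\leq\dep(w)\leq r.
\end{equation}
As $l_s\geq q_w\geq2$, this proves \ref{it:i}.

Now suppose that $s+u=r$.
Then equality holds throughout \eqref{eq:depths}.
Hence $\dep(w)=r$, and each step from $v_{i-1}$ to $v_i$ raises the depth by exactly one.
Let $\nu$ be the number of entries of $\bl$ equal to $1$.
Such an entry $m_i+e_i$ has $m_i=1$, so Lemma~\ref{lem:monotone} gives $\nu\leq\alpha(w)$.
By \eqref{eq:half},
\[
\nu\leq k+r-2\wt(w)=2q_w+r-k-2\leq2l_s+r-k-2.
\]
The $r-1$ numbers $l_1,\dots,l_{s-1},h_1,\dots,h_u$ have sum $k-l_s$, and exactly $\nu$ of them equal $1$.
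Therefore
\[
\sum_{i=1}^{s-1}\kappa(l_i)+\sum_{i=1}^u\kappa(h_i)=(k-l_s)-(r-1)+\nu\leq l_s-1.
\]
This is \ref{it:ii}.
The proofs of Theorems~\ref{thm:main2} and~\ref{thm:main1} are complete.\qed

\begin{thebibliography}{99}

\bibitem{Borodin}
A.~Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. (2) \textbf{160} (2004), 1141--1182.

\bibitem{Bouillot}
O.~Bouillot, \emph{The algebra of Hurwitz multizeta functions}, arXiv:1404.0997.

\bibitem{Brown}
F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem{DG}
P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem{FS}
P.~Flajolet and B.~Salvy, \emph{Euler sums and contour integral representations}, Experiment. Math. \textbf{7} (1998), 15--35.

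\bibitem{Hirose}
M.~Hirose, \emph{Confluence relations, Hoffman basis over $\ZZ_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem{HMSW}
M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, \emph{The $\ZZ$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

\bibitem{HMW}
M.~Hirose, T.~Maesaka and T.~Watanabe, \emph{A unified proof of conjectures on the spaces of multiple $q$-zeta values}, arXiv:2605.28584.

\bibitem{HS}
M.~Hirose and N.~Sato, \emph{Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values}, Adv. Math. \textbf{348} (2019), 163--182.

\bibitem{Hoffman}
M.~E.~Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.

\bibitem{vanIttersum}
J.-W.~M.~van Ittersum, \emph{Multiple $q$-zeta values as polynomials in partition multiplicities}, arXiv:2611.06301.

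\bibitem{LX}
J.~Li and C.~Xu, \emph{Residue theorem, regularization and parity theorem}, arXiv:2601.05024.

\bibitem{Seki}
S.~Seki, \emph{Hirose's refinement of Brown's theorem: an exposition}, arXiv:2612.51098.

\bibitem{Terasoma}
T.~Terasoma, \emph{Mixed Tate motives and multiple zeta values}, Invent. Math. \textbf{149} (2002), 339--369.

\bibitem{Yamamoto}
S.~Yamamoto, \emph{Interpolation of multiple zeta and zeta-star values}, J. Algebra \textbf{385} (2013), 102--114.

\bibitem{Zagier}
D.~Zagier, \emph{Values of zeta functions and their applications}, First European Congress of Mathematics, Vol.~II, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 497--512.

\end{thebibliography}

\end{document}
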